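\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\hM}{\widehat{\mathbf{M}}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
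\newcommand{\cV}{\mathcal{V}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Quenched scaling limit for the vacant set]{Quenched scaling limit for the vacant set of random walk on the giant component of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wassmer proved that the vacant set of random walk on the giant component of a supercritical Erd\H{o}s-R\'enyi graph on $n$ vertices has a phase transition at a level $u_\star$ given by random interlacements. We show that the transition takes place in a window of width $n^{-1/3}$ centred at $u_\star$. Inside the window the sizes of the vacant components, read backwards in time, converge as a process to the standard multiplicative coalescent, and the components converge as measured metric spaces, jointly at any finite number of levels. Both limits hold conditionally on the graph. Outside the window we find the asymptotic sizes of the largest components. At a fixed level $u\neq u_\star$, the earlier bound of order $\log^7n$ for the small components is replaced by an expansion that is exact up to a bounded error.
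\end{abstract}

\maketitle

\section{Introduction}

The vertices that a random walk on a finite graph has not yet visited form its vacant set. The question of when this set breaks into small pieces was raised for the discrete torus in \cite{BS08} and is closely tied to the random interlacements of \cite{Sz10}; see \cite{TW11}, \cite{DGRST23}. Phase transitions were found on random regular graphs in \cite{CTW11}, \cite{CF13}, and on connected Erd\H{o}s-R\'enyi graphs in \cite{CF13}. Wassmer \cite{Was15} treated the giant component of a sparse Erd\H{o}s-R\'enyi graph. He showed that below a level $u_\star$ the vacant set has one component of linear size, and that all other components, as well as all components above $u_\star$, have $O(\log^7n)$ vertices. He left open whether there is a critical window.

Here we locate this window and describe the evolution of the vacant set through it, for a typical fixed realization of the graph. We also obtain sharp asymptotics outside the window.

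Some notation is needed for the statements. Fix $\rho>1$, put $p=\rho/n$, and let $G$ be the Erd\H{o}s-R\'enyi graph on $[n]=\{1,\dots,n\}$ with edge probability $p$. Its law is $\PP_{n,p}$. We write $\cC_j(F)$ for the $j$-th largest component of a graph $F$, and $\cC_1=\cC_1(G)$. Given $G$, let $(X_k)_{k\ge0}$ be the stationary simple random walk on $\cC_1$, with expectation $E^{\cC_1}$. The joint, or annealed, law of $G$ and $X$ is $\bP_n$. Let $\xi\in(0,1)$ solve $e^{-\rho\xi}=1-\xi$. With the time scaling of \cite{Was15}, the vacant set at level $u$ is
\[
\cV^u=\cC_1\setminus\{X_k:0\le k\le u\theta n\},\qquad \theta=\rho(2-\xi)\xi .
\]
We regard it as an induced subgraph of $G$.

Let $\cT$ be an unconditioned Poisson($\rho$)-Galton-Watson tree with root $\varnothing$ and expectation $\EE^0_\cT$. Let $\capa_\cT(\varnothing)$ be $\deg(\varnothing)$ times the probability that simple random walk from $\varnothing$ never returns; it is zero if $\cT$ is finite. Define $m$, $u_\star$ and $\kappa>0$ by
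\begin{equation}\label{def:m}
m(u)=\rho\,\EE^0_\cT\big[e^{-u\capa_\cT(\varnothing)}\big],\qquad m(u_\star)=1,\qquad \kappa=-m'(u_\star).
\end{equation}
We parametrize the window by
\begin{equation}\label{def:window}
u_n(\lambda)=u_\star-\frac{\lambda}{\kappa\,\nu^{1/3}},\qquad\lambda\in\RR,\qquad\text{where }\nu=n/\rho .
\end{equation}

For a graph $F$ let $\by(F)=(\nu^{-2/3}|\cC_j(F)|)_{j\ge1}\in\ell^2$. Let $\bM(F)$ be the sequence of the components $\cC_j(F)$, with graph distances multiplied by $\nu^{-1/3}$ and with mass $\nu^{-2/3}$ at each vertex. Both sequences are padded with zeros. We view $\bM(F)$ in the space $\MM$ of sequences of compact measured metric spaces, with the product Gromov-Hausdorff-Prokhorov (GHP) topology.

The limit objects are those of the \emph{Erd\H{o}s-R\'enyi process} on $N\sim\nu$ vertices. In this process the pairs of vertices carry independent uniform labels in $[0,1]$, and the graph $W_\lambda$ consists of the pairs with label at most
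\begin{equation}\label{def:plambda}
p_\lambda=N^{-1}+\lambda N^{-4/3}.
\end{equation}
The finite-dimensional distributions of $\by(W_\lambda)$ converge to those of Aldous' standard multiplicative coalescent $(\bZ_\lambda)_{\lambda\in\RR}$ \cite{Ald97}. For fixed $\lambda$, $\bZ_\lambda$ has the law of the ranked excursion lengths of $B_s+\lambda s-s^2/2$ above its running minimum, where $B$ is a Brownian motion. The finite-dimensional distributions of $\bM(W_\lambda)$ converge to those of the continuum random graph process $(\cM_\lambda)_{\lambda\in\RR}$ \cite{ABG12}, \cite{ABGM17}, \cite{Ros21}.

\begin{theorem}\label{thm1}
The following limits hold in $\PP_{n,p}$-probability as $n\to\infty$.
\begin{enumerate}
\item For all $\lambda_1,\dots,\lambda_r\in\RR$ and every bounded continuous $f:\MM^r\to\RR$,
\[
E^{\cC_1}\Big[f\big(\bM(\cV^{u_n(\lambda_1)}),\dots,\bM(\cV^{u_n(\lambda_r)})\big)\Big]\longrightarrow \EE\big[f(\cM_{\lambda_1},\dots,\cM_{\lambda_r})\big].
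\]
\item For every bounded continuous $f$ on the Skorokhod space $D(\RR,\ell^2)$,
\[
E^{\cC_1}\Big[f\big((\by(\cV^{u_n(\lambda)}))_{\lambda\in\RR}\big)\Big]\longrightarrow\EE\big[f\big((\bZ_\lambda)_{\lambda\in\RR}\big)\big],
\]
where the right-continuous version of the process is used on the left.
\end{enumerate}
\end{theorem}

Averaging over $G$ gives the same limits under $\bP_n$. The second theorem covers levels outside the window. Put $I(c)=c-1-\log c$. The symbols $O_P$ and $o_P$ have their usual meaning, here with respect to $\bP_n$.

\begin{theorem}\label{thm2}
Fix an integer $j\ge1$, with $j\ge2$ for levels below $u_\star$.
\begin{enumerate}
\item For fixed $u>0$ with $u\ne u_\star$,
\begin{equation}\label{eq:small}
|\cC_j(\cV^u)|=\frac{\log n-\frac52\log\log n}{I(m(u))}+O_P(1).
\end{equation}
If $u<u_\star$ and $\zeta$ is the positive solution of $\rho\zeta=m(u)(1-e^{-\rho\zeta})$, then
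\begin{equation}\label{eq:giant}
|\cC_1(\cV^u)|=\zeta n+O_P(n^{1/2}\log^{20}n).
\end{equation}
\item Let $u=u_\star\pm\epsilon_n$ with $\epsilon_n\to0$ and $\epsilon_n^3n\to\infty$. Then
\[
|\cC_j(\cV^u)|=(2+o_P(1))\frac{\log(\epsilon_n^3n)}{\kappa^2\epsilon_n^2},\qquad
|\cC_1(\cV^{u_\star-\epsilon_n})|=(2+o_P(1))\frac{\kappa\epsilon_nn}{\rho}.
\]
\end{enumerate}
\end{theorem}

The closest earlier results on critical vacant sets concern graphs with prescribed degrees. For random regular graphs, \v{C}ern\'y and Teixeira \cite{CT13} found a window of width $n^{-1/3}$, and Bhamidi and Sen \cite{BhS20} obtained the metric scaling limit. \v{C}ern\'y and Hayder \cite{CH22} proved the phase transition, the window and the metric scaling limit for the configuration model. Local limits of the trace of the walk on general random graphs are studied in \cite{Der24}.

To our knowledge, the earlier critical limit theorems do not cover the present graph, treat one level at a time, and average over the graph. Theorem~\ref{thm1} goes further in each of these respects. As the limit is random, the quenched statement is not a formal consequence of the annealed one. It says in addition that two independent walks on the same graph leave asymptotically independent critical components.

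Like several of these works, we start from the observation of Cooper and Frieze \cite{CF13} that the walk does not examine edges between unvisited vertices. It describes the annealed law of the vacant graph at a single time, in terms of the number of unvisited vertices. Three further steps are needed.

First, this number must be known up to $o(n^{2/3})$, whereas \cite{Was15} gives it up to $o(n)$. We do not compare balls in $G$ with balls in $\cT$. Instead we expand the probability that a vertex is vacant in a power series, whose terms can be sampled by a few short random walks. These see only polylogarithmically many vertices, and the resulting error is $n^{1/2}\log^{20}n$ (Proposition~\ref{prop:size}). Together with a change of measure, which replaces the restarted walk of \cite{Was15}, this gives Theorem~\ref{thm2}.

Second, we show that inside the window the walk cuts the long vacant paths as independent bond percolation would, even when the graph is given (Proposition~\ref{prop:perc}). The point is that the probability of avoiding a set does not depend on the edges inside that set. Hence the vertex set of a vacant path is as hard to avoid as a uniformly chosen set of unvisited vertices, and for such a set the answer follows from the first step.

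Third, we show that this percolation forgets its initial graph if it is started early enough in the window (Proposition~\ref{prop:forget}). We deduce this from the noise sensitivity of critical component sizes, proved by Lubetzky and Peled \cite{LP22}.

\begin{remark}
The unvisited part of $G$ at level $u$ is close to an Erd\H{o}s-R\'enyi graph with $\nu m(u)$ vertices and mean degree $m(u)$. At level $u_n(\lambda)$ the mean degree is about $1+\lambda\nu^{-1/3}$, which explains \eqref{def:window}. It also explains $\zeta$. Equation (5.2) in the arXiv version of \cite{Was15} gives the fraction of the \emph{unvisited} vertices that lie in the vacant giant. To obtain the fraction of all $n$ vertices, as in \eqref{eq:giant}, its solution has to be multiplied by $m(u)/\rho$.
\end{remark}

Section~\ref{sec:not} collects the results that we quote. Section~\ref{sec:size} carries out the first step and Section~\ref{sec:coupling} the other two. The theorems are proved in Section~\ref{sec:proof}.

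\section{Notation and preliminaries}\label{sec:not}

Constants $c,C$ may change from line to line and may depend on parameters that are held fixed, but not on $n$. An event holds a.a.s.\ if its probability tends to one. We write $X_{[s,t]}$ for the set of vertices visited between times $s$ and $t$, and
\[
A_t=[n]\setminus X_{[0,t]} .
\]
Thus the induced graph $G[A_{u\theta n}]$ is the disjoint union of $\cV^u$ and the components $\cC_j(G)$, $j\ge2$.

\subsection{Random graphs}
Let $\gap$ be the spectral gap of the walk on $\cC_1$. As in \cite[Section 2.1]{Was15}, a.a.s.
\begin{equation}\label{eq:typical}
|\cC_1|\ge\xi n/2,\qquad|\cC_2(G)|\le C\log n,\qquad\max_x\deg(x)\le\log n,\qquad\gap\ge c/\log^2n .
\end{equation}
The last bound comes from \cite{BKW14}. We call $G$ \emph{typical} if \eqref{eq:typical} holds.

We use four facts about a graph $F$ with law $\PP_{N,c_N/N}$, as $N\to\infty$. In the first two, $j$ is fixed, and $j\ge2$ if $c_N>1$.

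\smallskip\noindent
\textbf{(F1)} Let $c_N=c+O(N^{-1/3})$ with $c>0$, $c\ne1$. Then
\[
|\cC_j(F)|=\big(\log N-\tfrac52\log\log N\big)/I(c)+O_P(1).
\]
If $c>1$, then $|\cC_1(F)|=\beta(c_N)N+O_P(N^{1/2})$, where $\beta(c)$ is the positive solution of $\beta=1-e^{-c\beta}$.

The second statement is in \cite{BR12}. The first is classical for $c_N=c$ \cite[Chapters 5 and 6]{Bol01}. It extends to our $c_N$ by the monotone coupling of the two graphs. Indeed, the $j$ largest non-giant components of either graph have $O(\log N)$ vertices, so a.a.s.\ they meet no edge on which the graphs differ.

\smallskip\noindent
\textbf{(F2)} \cite{Luc90}, \cite{NP07}. Let $c_N=1\pm\epsilon$ with $\epsilon\to0$ and $\epsilon^3N\to\infty$. Then $|\cC_j(F)|=(2+o_P(1))\epsilon^{-2}\log(\epsilon^3N)$. If $c_N=1+\epsilon$, then $|\cC_1(F)|=(2+o_P(1))\epsilon N$.

\smallskip\noindent
\textbf{(F3)} \cite{Ald97}, \cite{ABG12}, \cite[Section 4]{ABGM17}. Call $F$ \emph{$\lambda$-critical} if $N\sim\nu$ and $c_N=1+(\lambda+o(1))N^{-1/3}$. Then $\by(F)\to\bZ_\lambda$ in law in $\ell^2$, and $\bM(F)\to\cM_\lambda$ in law in $\MM$. For each $j$, the surplus (the number of independent cycles) of $\cC_j(F)$ is tight. Almost surely the entries of $\bZ_\lambda$ are positive and distinct, and the measures in $\cM_\lambda$ have full support.

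The term $o(1)$ in $c_N$ is allowed. For the sizes this follows from \cite[Proposition 4]{Ald97}, and the limit theorem of \cite{ABG12} for a component of given size only requires $c_N\to1$.

\smallskip\noindent
\textbf{(F4)} \cite[Theorem 1(i)]{LP22}. Let $c_N=1+\lambda N^{-1/3}$ and $N\sim\nu$. Obtain $F^\epsilon$ from $F$ by resampling each pair independently with probability $\epsilon$. If $\epsilon^3N\to\infty$, then $(\by(F),\by(F^\epsilon))$ converges in law to two independent copies of $\bZ_\lambda$.

\subsection{Random walks}
Let $\vol=\sum_{x\in\cC_1}\deg(x)$ and $\pi(x)=\Ind{x\in\cC_1}\deg(x)/\vol$. Given $G$, the law of the walk from $z$ is $P_z$, that of the stationary walk is $P_\pi$, and $H_S=\inf\{k\ge0:X_k\in S\}$. To avoid questions of periodicity we also use $Y_s=X_{\Pi_s}$, where $\Pi$ is an independent Poisson process of rate one.

Let $G$ be typical and $n$ large. Then $1/(n\log n)\le\pi\le C\log n/n$ on $\cC_1$. The spectral bound $|P_x[Y_s=y]/\pi(y)-1|\le e^{-s\gap}/\min_{\cC_1}\pi$ shows that for $T\ge\log^4n$ and $x,y\in\cC_1$,
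\begin{equation}\label{eq:mix}
\Big|\frac{P_x[Y_T=y]}{\pi(y)}-1\Big|\le n^{-10},\qquad\int_T^\infty\big|P_x[Y_s=x]-\pi(x)\big|\,ds\le n^{-10}.
\end{equation}
Taking $\tau=\Pi_T$, we can therefore couple the walk $X$ from any $z\in\cC_1$ with a stationary walk $X'$ so that, with probability at least $1-2n^{-10}$,
\begin{equation}\label{eq:shift}
\tau\le2T\qquad\text{and}\qquad X_{\tau+k}=X'_k\quad\text{for all }k\ge0 .
\end{equation}

Put $\bar g(x)=\int_0^\infty(P_x[Y_s=x]-\pi(x))\,ds$. The mean entrance time of $x$ under $P_\pi$ equals $\bar g(x)/\pi(x)$ \cite[Chapter 2]{AF}. The exponential approximation of Aldous and Brown \cite{AB92} thus reads
\begin{equation}\label{eq:AB}
\Big|P_\pi[x\notin Y_{[0,t]}]-e^{-t\pi(x)/\bar g(x)}\Big|\le\frac{\pi(x)}{\bar g(x)\gap},\qquad t\ge0,\ x\in\cC_1.
\end{equation}

\subsection{Random interlacements}
Since $\capa_\cT(\varnothing)\le\deg(\varnothing)$, the function $m$ is smooth. An infinite supercritical Galton-Watson tree is almost surely transient \cite{LyP16}, so $m$ decreases strictly from $\rho$ to $\rho(1-\xi)<1$. Hence \eqref{def:m} defines $u_\star$ and $\kappa>0$. The equation $m(u_\star)=1$ is the one in \cite[Section 2.3]{Was15}. By \cite{Tas10}, its solution is the critical level of random interlacements on $\cT$ conditioned to be infinite. We need nothing else about interlacements.

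\section{Size of the vacant set}\label{sec:size}

This section is devoted to the following quantitative form of \cite[Proposition 3.1]{Was15}.

\begin{proposition}\label{prop:size}
For every bounded sequence $u=u_n\ge0$,
\[
|A_{u\theta n}|=\nu\,m(u)+O_P(n^{1/2}\log^{20}n).
\]
\end{proposition}

\subsection{Expectation of the size of the vacant set}
A \emph{probe} is a randomized algorithm acting on a rooted graph. Initially only the root is discovered. A \emph{query} at a discovered vertex reveals its neighbours, listed in uniformly random order. The probe makes no use of the names of the vertices, and ends by returning a real number.

\begin{lemma}\label{lem:probe}
Suppose that a probe makes at most $q\ge1$ queries and returns a value in $[-B,B]$. Let $\Phi(F,x)$ be its expected output on the graph $F$ with root $x$. Then
\[
\EE_{n,p}\Big[\Big(\sum_{x\in[n]}\Phi(G,x)-n\,\EE^0_\cT[\Phi(\cT,\varnothing)]\Big)^2\Big]\le CB^2q^2n,
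\]
where $C$ depends only on $\rho$.
\end{lemma}

\begin{proof}
Run independent copies of the probe from two vertices $x\ne y$, revealing $G$ only as it is queried. We couple them with runs on two independent copies of $\cT$.

Suppose that $D$ vertices have been discovered in total, and that a vertex is queried for the first time. The probability of finding a new edge to a discovered vertex is at most $Dp$. The number of undiscovered neighbours is Binomial$(n-D,p)$, which is within $Dp+np^2$ of Poisson($\rho$) in total variation. As long as the coupling has not failed, $D$ is at most the number of vertices ever discovered in the two trees, whose mean is at most $2+2\rho q$. Summing over at most $2q$ queries, the coupling fails with probability at most $Cq^2/n$.

Let $\bar\Phi(x)=\Phi(G,x)-\EE^0_\cT[\Phi(\cT,\varnothing)]$. The centred outputs on the two trees are independent and have mean zero. Hence $|\EE_{n,p}[\bar\Phi(x)\bar\Phi(y)]|\le CB^2q^2/n$. The diagonal terms contribute at most $4B^2n$.
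\end{proof}

Write $\cC(x)$ for the component of $x$. If $G$ is typical and $T\in[\log^4n,2\log^4n]$, then $x\in\cC_1$ if and only if $|\cC(x)|>T$. Breadth-first search decides the latter with at most $T$ queries.

\begin{lemma}\label{lem:vol}
$\vol=\theta n+O_P(n^{1/2}\log^8n)$.
\end{lemma}

\begin{proof}
Let $T=\lceil\log^4n\rceil$, and apply Lemma~\ref{lem:probe} with $B=q=T$ to the output $(\deg(x)\wedge T)\Ind{|\cC(x)|>T}$. On a typical graph these outputs sum to $\vol$. Conditioned on extinction, $\cT$ is a subcritical Poisson-Galton-Watson tree, so its size has an exponential tail. The mean output on $\cT$ is therefore within $Ce^{-cT}$ of
\[
\EE^0_\cT\big[\deg(\varnothing)\Ind{|\cT|=\infty}\big]=\rho-\EE^0_\cT\big[\deg(\varnothing)(1-\xi)^{\deg(\varnothing)}\big]=\rho-\rho(1-\xi)^2=\theta.\qedhere
\]
\end{proof}

Let $R=|Y_{[0,u\vol]}|$ be the number of vertices visited by the continuous-time walk up to time $u\vol$.

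\begin{lemma}\label{lem:mean}
$E_\pi[R]=n-\nu m(u)+O_P(n^{1/2}\log^{20}n)$.
\end{lemma}

\begin{proof}
All error bounds in this proof are uniform in $u\ge0$. For a rooted graph $(F,x)$ and an integer $T\ge1$, put
\[
g_T(x)=\int_0^TP_x[Y_s=x]\,ds\in[\tfrac12,T],\qquad
\Phi_T(F,x)=\Ind{|\cC(x)|>T}\big(1-e^{-u\deg(x)/g_T(x)}\big),
\]
and let $\phi_T=\EE^0_\cT[\Phi_T(\cT,\varnothing)]$.

Take $T\in[\log^4n,2\log^4n]$ and $G$ typical. By \eqref{eq:mix}, $|\bar g(x)-g_T(x)|\le T\pi(x)+n^{-10}$ on $\cC_1$. In particular $\bar g\ge1/3$. For any $a\ge0$, the derivative of $g\mapsto e^{-a/g}$ is at most $1/g$. Summing \eqref{eq:AB} over $x$ with $t=u\vol$ therefore gives
\begin{equation}\label{eq:meanlocal}
\Big|E_\pi[R]-\sum_x\Phi_T(G,x)\Big|\le CT .
\end{equation}

We next approximate $\Phi_T$ by the expected output of a probe. Expand
\[
1-\exp\Big(-\frac{u\deg(x)}{T(1-z)}\Big)=\sum_{k\ge0}a_kz^k,\qquad|z|<1 .
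\]
On the unit disc $1/(1-z)$ has positive real part, so the left side is bounded by $2$. Cauchy's estimate gives $|a_k|\le2$. If $|\cC(x)|>T$, then $\Phi_T(F,x)$ is the value of the series at $z=1-g_T(x)/T\in[0,1-1/(2T)]$.

The probe returns $0$ if $|\cC(x)|\le T$. Otherwise it runs $T^2$ independent copies of $Y$ from $x$, each up to an independent uniform time in $[0,T]$. Let $\eta_i$ indicate that the $i$-th copy does not end at $x$. Given the graph, the $\eta_i$ are independent with mean $z$. The probe returns
\[
\sum_{k=0}^{T^2}a_k\,\eta_1\cdots\eta_k ,
\]
except that it stops and returns $0$ if some copy attempts more than $2T$ jumps. This exception has probability at most $T^2e^{-cT}$, and the omitted part of the series is at most $4Te^{-T/2}$. So the expected output is $\Phi_T(F,x)+O(e^{-cT})$ on every rooted graph. Lemma~\ref{lem:probe} applies with $B=CT^2$ and $q=CT^3$. With \eqref{eq:meanlocal}, we obtain for $K\ge1$
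\begin{equation}\label{eq:meanT}
\PP_{n,p}\Big[\big|E_\pi[R]-n\phi_T\big|>Kn^{1/2}\log^{20}n\Big]\le\frac{C}{K^2}+\PP_{n,p}[G\text{ is not typical}].
\end{equation}

It remains to remove $T$. On an infinite tree $\deg(\varnothing)/g_T(\varnothing)\to\capa_\cT(\varnothing)$ as $T\to\infty$. Hence $\phi_T\to1-m(u)/\rho$, and we can read off a rate from \eqref{eq:meanT} itself. The variable $E_\pi[R]$ does not depend on $T$. Choosing $K$ so that the right side is below $1/2$ for large $n$, we find
\[
|\phi_T-\phi_{T'}|\le2Kn^{-1/2}\log^{20}n\qquad\text{for all integers }T,T'\in[\log^4n,2\log^4n].
\]
Apply this with $2^in$ in place of $n$ to $T_i=\lceil\log^4(2^in)\rceil$ and $T_{i+1}$, keeping $u$ fixed, and sum over $i\ge0$. The result is $|\phi_{T_0}-1+m(u)/\rho|\le Cn^{-1/2}\log^{20}n$. Together with \eqref{eq:meanT} this proves the lemma.
\end{proof}

\subsection{Concentration of the size of the vacant set}

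\begin{proof}[Proof of Proposition~\ref{prop:size}]
Fix a typical $G$. Let $T=\lceil\log^4n\rceil$ and $\cH_i=\sigma(Y_s:s\le iT)$ for $i\geq0$, and let $\cH_{-1}$ be trivial. Define $R_i$ like $R$, but ignoring the times in $((i-1)T,(i+1)T)$. Then $0\le R-R_i\le J_i+1$, where $J_i$ is the number of jumps in that interval.

By \eqref{eq:mix}, both $E_\pi[R_i\,|\,\cH_i]$ and $E_\pi[R_i\,|\,\cH_{i-1}]$ are within $n^{-9}$ of the value obtained by restarting the walk from $\pi$ at time $(i+1)T$. Hence each increment of the martingale $E_\pi[R\,|\,\cH_i]$ has second moment at most $CT^2$. There are at most $u\vol/T+2$ non-zero increments, and $\vol\le n\log n$. The variance of $R$ under $P_\pi$ is therefore at most $Cn\log^5n$.

Finally, $|R-|X_{[0,u\theta n]}||\le|\Pi_{u\vol}-u\theta n|+1$, which is $O_P(n^{1/2}\log^8n)$ by Lemma~\ref{lem:vol}. The proposition now follows from Lemma~\ref{lem:mean}.
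\end{proof}

\section{Coupling of processes}\label{sec:coupling}

We now compare the unvisited graph with the Erd\H{o}s-R\'enyi process, first at one time and then throughout the window.

\subsection{The spatial Markov property}
Let $\cF_t$ be generated by $X_0,\dots,X_t$ and by the states of all pairs of vertices with an endpoint in $X_{[0,t]}$. The next lemma is a version of \cite[Lemma 6]{CF13} and \cite[Lemma 4.2]{Was15} that applies to the walk $X$ itself.

\begin{lemma}\label{lem:markov}
Let $t=\lfloor u_n\theta n\rfloor$ with $u_n\to u>0$. There are laws $\bP'_n$ of $(G,X)$ with $\|\bP_n-\bP'_n\|_{\mathrm{TV}}\to0$ such that under $\bP'_n$, given $\cF_t$, the graph $G[A_t]$ is an Erd\H{o}s-R\'enyi graph on $A_t$ with edge probability $p$.
\end{lemma}

\begin{proof}
Under a reference law $\bP^\circ_n$, start the walk at a uniform vertex independent of $G$, and let it stay there if that vertex is isolated. Given $G$, the probability of a trajectory depends only on the pairs that meet it. So $\bP^\circ_n$ has the required conditional property. So does every law with an $\cF_t$-measurable density with respect to $\bP^\circ_n$.

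Put
\[
D=\frac{n\deg(X_0)}{\vol}\Ind{X_0\in\cC_1},\qquad D'=\frac{\deg(X_0)}{\theta}\Ind{|X_{[0,t]}|>\log^2n}.
\]
Then $D$ is the density of $\bP_n$, and $D'$ is $\cF_t$-measurable. Let $E_1$ be the event that $G$ is typical and $|\vol-\theta n|\le n^{3/4}$, and let $E=E_1\cap\{|X_{[0,t]}|>\log^2n\}$.

On $E$ we have $X_0\in\cC_1$, so $D'=(1+o(1))D$ uniformly. By Lemma~\ref{lem:vol} and Proposition~\ref{prop:size}, $\bE^\circ_n[D;E^c]=\bP_n[E^c]\to0$. By the Cauchy-Schwarz inequality, $\bE^\circ_n[D';E^c]\le\theta^{-1}\bE^\circ_n[\deg(X_0);E_1^c]\to0$. Thus $\bE^\circ_n|D-D'|\to0$, and we let $\bP'_n$ have density $D'/\bE^\circ_n[D']$.
\end{proof}

From now on write
\[
t_\lambda=\lfloor u_n(\lambda)\theta n\rfloor,\qquad V_\lambda=G[A_{t_\lambda}].
\]
The graph $V_\lambda$ increases with $\lambda$. By Proposition~\ref{prop:size} and Taylor's formula, for each fixed $\lambda$, a.a.s.
\begin{equation}\label{eq:sizewindow}
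\big||V_\lambda|-\nu-\lambda\nu^{2/3}\big|\le n^{3/5}.
\end{equation}
Since $p=1/\nu$, Lemma~\ref{lem:markov} shows that $V_\lambda$ is a mixture of $\lambda$-critical graphs, up to an error $o(1)$ in total variation.

We shall apply statements about deterministic sequences $(N,c_N)$ to such mixtures. This is legitimate because the limits, including the iterated ones, are automatically uniform over the sequences allowed: offending sequences could be spliced into a single one.

\subsection{Marks and links}
Fix $h>0$. Mark each vertex with probability $h\nu^{-2/3}$, independently of everything else. A \emph{link} of a graph is a simple path between two distinct marked vertices.

Group the marks of a graph $F$ according to their components. Discard the groups of size one, and all groups whose size is shared by another group. List the remaining groups by decreasing size, give them the distance of $F$ multiplied by $\nu^{-1/3}$, and give each mark mass $1/h$. This defines $\hM(F)\in\MM$, which depends only on the set of links of $F$. We metrize $\MM$ by $d(\bM,\bM')=\sum_j2^{-j}(d_{\mathrm{GHP}}(M_j,M'_j)\wedge1)$.

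\begin{lemma}\label{lem:marks}
If $F$ is $\lambda$-critical, then $\lim_{h\to\infty}\limsup_{n\to\infty}\EE[d(\bM(F),\hM(F))]=0$.
\end{lemma}

\begin{proof}
Let $\by(F)=(y_j)$, and let $n_j$ be the number of marks in $\cC_j(F)$. Given $F$, it has mean $hy_j$ and variance at most $hy_j$, and the mean of $n_j(n_j-1)$ is at most $h^2y_j^2$. Hence for $\epsilon h\ge2$,
\begin{equation}\label{eq:tailmarks}
\PP\Big[\max_{j>k}n_j\ge\epsilon h\,\Big|\,F\Big]\le\frac2{\epsilon^2}\sum_{j>k}y_j^2 .
\end{equation}
With (F3) and Chebyshev's inequality, this gives $\sup_j|n_j/h-y_j|\to0$ in probability as $n\to\infty$ and then $h\to\infty$. The limiting sizes are positive and distinct. So for fixed $J$, with probability tending to one, the first $J$ entries of $\hM(F)$ come from $\cC_1(F),\dots,\cC_J(F)$ in this order.

In each of these components choose a maximal $\epsilon$-separated set for the rescaled distance, and assign every vertex to a nearest point of it. The resulting cells have diameter at most $2\epsilon$ and contain open balls of radius $\epsilon/2$. The GHP limit is compact and its measure has full support, so the number of cells and the inverse of their smallest mass are tight. By Chebyshev's inequality, in the same iterated limit every cell contains a mark, and its number of marks divided by $h$ approximates its mass. The GHP distance between the component and its marks is then at most $C\epsilon$.
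\end{proof}

A \emph{frame} is a union of links, together with the marks on it. The \emph{skeleton} of $F$ is the union of all its links. The \emph{nodes} of a frame are its marked vertices and its vertices of degree at least three in the frame. They cut it into paths, called \emph{segments}. Each segment has two distinct ends, since it is part of a link. The \emph{shape} of a frame is the multigraph of its nodes and segments, up to isomorphism, with a record of which nodes are marked.

Fix $K$. A \emph{candidate} is a possible frame on the vertex set of $F$, with specified marks, that has at most $K$ segments and at most $K\nu^{1/3}$ edges. It \emph{occurs} if its edges are present and its specified marks are marked.

\begin{lemma}\label{lem:frames}
Let $F$ be $\lambda$-critical and let $h$ be fixed.
\begin{enumerate}
\item The number of links of $F$ is $O_P(1)$. Uniformly over the frames $\Gamma$ of $F$, the number of segments is $O_P(1)$, $|E(\Gamma)|=O_P(\nu^{1/3})$, and $|V(\Gamma)|=|E(\Gamma)|+O_P(1)$.
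\item The expected number of candidates that occur is at most $C=C(K,h,\lambda)$. For candidates having a segment of length at most $\delta\nu^{1/3}$, it is at most $C\delta$.
\end{enumerate}
In particular, the rescaled lengths of the segments of the skeleton are tight in $(0,\infty)$.
\end{lemma}

\begin{proof}
A shape with $v_1$ marked nodes, $v_0$ unmarked nodes and $e$ segments satisfies
\begin{equation}\label{eq:degrees}
2e\ge v_1+3v_0 .
\end{equation}

(1) Given $F$, the probability that a component of rank larger than $k$ has two marks is at most $h^2\sum_{j>k}y_j^2$. By (F3) we may therefore consider only the $k$ largest components. Their number of marks, their total surplus $s$ and their rescaled diameters are tight.

Fix a breadth-first spanning tree of each of these components. A simple path is determined by its ends and by the set of non-tree edges it uses, so two vertices are joined by at most $2^s$ simple paths. Each such path consists of at most $s$ non-tree edges and at most $s+1$ tree paths, and a tree path has length at most twice the diameter. This bounds the number and the lengths of the links. For a frame we have $e\le v_1+v_0+s$, so $e\le2v_1+3s$ by \eqref{eq:degrees}. Finally, $|V(\Gamma)|-|E(\Gamma)|=v_1+v_0-e$.

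(2) There are finitely many shapes with at most $K$ segments. Fix one, and fix the lengths of its segments, with sum $l\le K\nu^{1/3}$. The expected number of such candidates that occur is at most
\[
N^{v_1+v_0+l-e}\Big(\frac{c_N}{N}\Big)^{l}\big(h\nu^{-2/3}\big)^{v_1}\le C\nu^{v_1/3+v_0-e}\le C\nu^{-e/3},
\]
where we used $c_N^l\le C$ and \eqref{eq:degrees}. There are at most $K^e\nu^{e/3}$ choices of the lengths. At most $e\delta K^{e-1}\nu^{e/3}$ of them include a length of at most $\delta\nu^{1/3}$.
\end{proof}

\subsection{The walk acts as percolation}
Fix $h$ and $L=\lambda_0>\lambda_1>\dots>\lambda_r$. Let $N=|V_L|$. Give the edges of $V_L$ independent uniform labels in $[0,p]$, and let $W_\lambda$ be the spanning subgraph of $V_L$ formed by the edges with label at most $p_\lambda$, see \eqref{def:plambda}. On the event \eqref{eq:sizewindow} for $L$,
\begin{equation}\label{eq:retain}
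p=p_{L+o(1)},\qquad p_\lambda/p=1-(L-\lambda+o(1))\nu^{-1/3}.
\end{equation}
Let $\bP'_n$ be the law from Lemma~\ref{lem:markov} with $t=t_L$. Under $\bP'_n$, given $\cF_{t_L}$, the process $W$ is the Erd\H{o}s-R\'enyi process on $N$ vertices, stopped when its edge probability reaches $p$. At that point it equals $V_L$.

Let $\cG$ be generated by $G$, by $X_0,\dots,X_{t_L}$ and by the marks.

\begin{proposition}\label{prop:perc}
Consider the two arrays
\[
\big(\Ind{\gamma\subset V_{\lambda_i}}\big)_{\gamma,i}\qquad\text{and}\qquad\big(\Ind{\gamma\subset W_{\lambda_i}}\big)_{\gamma,i},
\]
indexed by the links $\gamma$ of $V_L$ and by $1\le i\le r$. The total variation distance between their conditional laws given $\cG$ tends to zero in $\bP_n$-probability.
\end{proposition}

\begin{proof}
Let $A=A_{t_L}$, $z_0=X_{t_L}$ and $T=\lceil\log^4n\rceil$. For $s>0$ and $S\subset A$ put
\[
k_s=t_{L-s}-t_L=O(n^{2/3}),\qquad q_s(S)=P_{z_0}[H_S>k_s].
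\]
Fix $s$, $K$ and $\epsilon>0$. Call $S$ \emph{bad} if $|q_s(S)-\exp(-s|S|\nu^{-1/3})|>\epsilon$. Let $\alpha_n$ be the maximum, over $l\le2K\nu^{1/3}$, of the proportion of bad sets among the $l$-element subsets of $A$.

\smallskip
\emph{Step 1: $\alpha_n\to0$ in probability.}
Given $\cG$, run two independent continuations of the walk for $k_s$ steps. Let $D'$ and $D''$ be the subsets of $A$ that they visit. By \eqref{eq:sizewindow}, each has $s\nu^{2/3}+o_P(n^{2/3})$ elements. On a typical graph $\pi(D')\le Cn^{-1/3}\log n$. By \eqref{eq:shift}, the conditional mean of $|D'\cap D''|$ given $\cG$ and $D'$ is then at most
\[
2T+(k_s+1)\pi(D')+1=O(n^{1/3}\log n).
\]
Hence $|D'\cup D''|=2s\nu^{2/3}+o_P(n^{2/3})$.

Write $(N)_l$ for the falling factorial. The averages of $q_s(S)$ and of $q_s(S)^2$ over the $l$-element subsets of $A$ are exactly
\[
\bE_n\Big[\frac{(N-|D'|)_l}{(N)_l}\,\Big|\,\cG\Big]\qquad\text{and}\qquad\bE_n\Big[\frac{(N-|D'\cup D''|)_l}{(N)_l}\,\Big|\,\cG\Big].
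\]
If $N\sim\nu$, $j=O(n^{2/3})$ and $l=O(n^{1/3})$, then $(N-j)_l/(N)_l=e^{-jl/\nu}+o(1)$ uniformly. So the two averages are $\exp(-sl\nu^{-1/3})+o_P(1)$ and $\exp(-2sl\nu^{-1/3})+o_P(1)$, uniformly in $l\le2K\nu^{1/3}$. Chebyshev's inequality gives the claim.

\smallskip
\emph{Step 2: frames are not bad.}
Work under $\bP'_n$, conditionally on $\cF_{t_L}$, on the event \eqref{eq:sizewindow} for $L$. Let $\Gamma$ be a candidate with vertex set $S\subset A$. Note that $|S|\le2K\nu^{1/3}$.

Until it enters $S$, the walk from $z_0\notin S$ uses only the edges at vertices outside $S$. So $q_s(S)$ does not depend on the pairs inside $S$, nor on the marks. The events $\{S\text{ is bad}\}$ and $\{\Gamma\text{ occurs}\}$ are therefore conditionally independent. By symmetry, the expected number of occurring candidates with vertex set $S$ depends only on $|S|$. By Lemma~\ref{lem:frames}(2), the expected number of occurring candidates with a bad vertex set is thus at most $C\,\bE'_n[\alpha_n\,|\,\cF_{t_L}]$.

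This tends to zero in probability by Step 1 and Lemma~\ref{lem:markov}. Letting $K\to\infty$ and using Lemma~\ref{lem:frames}(1), we obtain, under $\bP'_n$ and hence under $\bP_n$,
\begin{equation}\label{eq:oneinterval}
\max_{\Gamma\text{ frame of }V_L}\Big|q_s(V(\Gamma))-\exp\big(-s|V(\Gamma)|\nu^{-1/3}\big)\Big|=o_P(1)\qquad\text{for every }s>0 .
\end{equation}

\smallskip
\emph{Step 3: several levels.}
Let $G$ be typical and $|S|\le2K\nu^{1/3}$, so that $T\pi(S)=o(1)$. A stationary walk visits $S$ in a given time interval of length $4T$ with probability $o(1)$. By \eqref{eq:shift}, uniformly in such $S$, in $z\in\cC_1$ and in $k\ge2T$,
\begin{gather}
\big|P_z[H_S>k]-P_\pi[H_S>k]\big|\le P_z[H_S\le2T]+o(1),\label{eq:restart1}\\
P_z\big[X_{[k,k+2T]}\cap S\ne\emptyset\big]=o(1).\label{eq:restart2}
\end{gather}
Now let $S$ be the vertex set of a frame. As $s$ in \eqref{eq:oneinterval} can be arbitrarily small, $P_{z_0}[H_S\le2T]=o_P(1)$. By \eqref{eq:restart1}, the estimate \eqref{eq:oneinterval} remains true with $P_\pi$ in place of $P_{z_0}$. Under $P_\pi$, changing $k_s$ by $O(1)$ changes the probability only by $O(\pi(S))$.

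Let $\Gamma_1\supset\dots\supset\Gamma_r$ be frames of $V_L$, possibly empty, with vertex sets $S_i$. We have $\Gamma_i\subset V_{\lambda_i}$ for all $i$ if and only if, for each $i$, the walk avoids $S_i$ during $[t_{\lambda_{i-1}},t_{\lambda_i}]$. Apply the Markov property at the times $t_{\lambda_{r-1}},\dots,t_{\lambda_1}$, and each time use \eqref{eq:restart1} to replace the starting point by $\pi$. By \eqref{eq:restart2}, the mean error is $o(1)$. Therefore, uniformly over the frames,
\begin{equation}\label{eq:joint}
\bP_n\big[\Gamma_i\subset V_{\lambda_i}\text{ for all }i\,\big|\,\cG\big]=\prod_{i=1}^r\exp\big(-(\lambda_{i-1}-\lambda_i)|S_i|\nu^{-1/3}\big)+o_P(1).
\end{equation}
The same formula holds for $W$, by \eqref{eq:retain} and because $|E(\Gamma_i)|=|S_i|+O_P(1)$.

Both $V_\lambda$ and $W_\lambda$ increase with $\lambda$. So the event that a prescribed set of entries of either array equals one has the form in \eqref{eq:joint}: take for $\Gamma_i$ the union of the links prescribed at the indices $j\ge i$. The arrays have $O_P(1)$ entries, and inclusion-exclusion completes the proof.
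\end{proof}

\subsection{Percolation forgets its initial graph}
This subsection concerns only the Erd\H{o}s-R\'enyi process. For the metric structure at a single time, noise sensitivity is known from \cite{LP22} and \cite{Fri21}. We need a version for several times, and derive it from the statement (F4) about sizes. Recovering distances after contracting the components at an earlier time is an idea that goes back to \cite{BBSW14}.

\begin{proposition}\label{prop:forget}
Let $(W_\lambda)$ be the Erd\H{o}s-R\'enyi process on $N\sim\nu$ vertices, with independent marks. Fix $h$, $\lambda_1>\dots>\lambda_r$ and a bounded Lipschitz function $f$ on $\MM^r$. Put $\Psi=f(\hM(W_{\lambda_1}),\dots,\hM(W_{\lambda_r}))$. Then
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\Var\big(\EE[\Psi\,|\,W_L]\big)=0 ,
\]
where the conditioning does not include the marks.
\end{proposition}

\begin{proof}
\emph{Step 1: reversing the direction.}
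Let $\phi=\phi_n$ be uniformly bounded functions of $W_\lambda$, for a fixed $\lambda$. Expand $\phi$ in the orthonormal basis of products of standardized edge indicators, and put
\[
\mathsf S_\phi(\varrho)=\sum_{U\ne\emptyset}\hat\phi(U)^2\varrho^{|U|}.
\]
This increases with $\varrho\in[0,1]$, and $\Cov(\phi(W_\lambda),\phi(W_\lambda^\epsilon))=\mathsf S_\phi(1-\epsilon)$. The squared correlation between the indicators of one edge in $W_\lambda$ and in $W_\mu$ is
\[
\varrho=\frac{p_{\lambda\wedge\mu}(1-p_{\lambda\vee\mu})}{p_{\lambda\vee\mu}(1-p_{\lambda\wedge\mu})}=1-(|\mu-\lambda|+o(1))N^{-1/3}.
\]
Conditioning on $W_\mu$ maps the basis element indexed by $U$ to $\varrho^{|U|/2}$ times the corresponding element for $W_\mu$. Hence $\Var(\EE[\phi\,|\,W_\mu])=\mathsf S_\phi(\varrho)$, and
\begin{equation}\label{eq:dual}
\lim_{L\to\infty}\limsup_{n\to\infty}\Var\big(\EE[\phi\,|\,W_{\pm L}]\big)=\lim_{K\to\infty}\limsup_{n\to\infty}\mathsf S_\phi(1-KN^{-1/3})
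\end{equation}
for both signs. (The identity for $\mu<\lambda$ is used in \cite[Section 2]{LP22}.) By (F4) and a diagonal argument, the limit in \eqref{eq:dual} is zero if $\phi$ is a fixed bounded continuous function of $\by(W_\lambda)$.

\smallskip
\emph{Step 2: reduction to the skeleton.}
Let $b=\lambda_1$. Let $\Gamma$ be the skeleton of $W_b$, let $\Sigma$ be its shape, and let $\mathbf l=(l_e)$ be the lengths of its segments multiplied by $\nu^{-1/3}$.

For $\lambda\le b$, the sequence $\hM(W_\lambda)$ is determined by $\Sigma$, $\mathbf l$ and the set of segments contained in $W_\lambda$, and it depends continuously on $\mathbf l$. Given $W_b$ and the marks, the segments behave independently, and $e$ is contained in $W_\lambda$ with probability $e^{-(b-\lambda)l_e}+o(1)$. By Lemma~\ref{lem:frames},
\[
\EE[\Psi\,|\,W_b,\text{marks}]=\psi(\Sigma,\mathbf l)+o_P(1),
\]
where $\psi$ is bounded, does not depend on $n$, and is continuous in $\mathbf l$ for each shape. Apply \eqref{eq:dual} to $\phi=\EE[\psi(\Sigma,\mathbf l)\,|\,W_b]$. By the Markov property of $W$ at time $b$, it suffices to prove
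\begin{equation}\label{eq:goal}
\lim_{L\to\infty}\limsup_{n\to\infty}\Var\big(\EE[\psi(\Sigma,\mathbf l)\,|\,W_{-L}]\big)=0 .
\end{equation}

\smallskip
\emph{Step 3: contraction.}
Let $a<b$. Call an edge of $W_b$ \emph{early} if it belongs to $W_a$, and \emph{late} otherwise. Given $W_b$ and the marks, the edges are late independently, with probability $(b-a+o(1))\nu^{-1/3}$. Let $n_e$ be the number of late edges on the segment $e$. By Lemma~\ref{lem:frames} and Chebyshev's inequality, as $n\to\infty$ and then $a\to-\infty$,
\begin{equation}\label{eq:late}
\max_e\Big|\frac{n_e}{b-a}-l_e\Big|\to0\text{ in probability},\qquad\PP[n_e\ge1\text{ for all }e]\to1 .
\end{equation}

Let $Q$ be the multigraph whose vertices are the components of $W_a$ and whose edges are the late edges between different components. A vertex of $Q$ is marked if it contains a mark. We claim that if all $n_e\ge1$, then the skeleton of $Q$ has shape $\Sigma$ and segment lengths $(n_e)$.

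First, every simple path of $W_b$ with both ends in $\Gamma$ lies in $\Gamma$. Indeed, in a block (a bridge or a maximal $2$-connected subgraph), every edge lies on a simple path between any two given distinct vertices. A link that uses an edge of a block can therefore be rerouted through any other edge of that block. So $\Gamma$ is a union of blocks. It is connected within each component of $W_b$, and a simple path cannot leave a connected union of blocks and return to it.

It follows that two vertices of $\Gamma$ lie in the same component of $W_a$ only if they are joined by early edges of $\Gamma$. Since every segment has a late edge, the image of $\Gamma$ in $Q$ is a subdivision of $\Sigma$ with lengths $(n_e)$. Every mark connected to $\Gamma$ is a node of $\Gamma$, so the image has the same marks as $\Sigma$, and it is a union of links of $Q$. Conversely, every link of $Q$ lifts to a link of $W_b$, and so lies in the image. This proves the claim.

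\smallskip
\emph{Step 4: finitely many components suffice.}
Let $(y_j)=\by(W_a)$. Given $W_a$, the edge multiplicities and the marks of $Q$ are independent. The multiplicity between the $i$-th and the $j$-th component is binomial with mean $(b-a+o(1))y_iy_j$, and the $i$-th component is marked with probability at most $hy_i$. In a first moment count of links, the $i$-th component thus contributes a factor $y_i^2$ whenever it is visited. The expected number of links of $Q$ that have at most $J$ edges and visit a component of rank larger than $k$ is at most
\[
\sum_{i=1}^J(i+1)\,h^2(b-a+1)^i\,\|\by(W_a)\|_2^{2i}\sum_{j>k}y_j^2 .
\]
By (F3), this tends to zero in probability as $n\to\infty$ and then $k\to\infty$. Moreover, $\sum_en_e$ is tight for fixed $a$.

Let $Q_k$ be the restriction of $Q$ to the $k$ largest components of $W_a$. Let $\psi_k$ be the value of $\psi$ at the shape of the skeleton of $Q_k$ and at its segment lengths divided by $b-a$. Given $\epsilon>0$, Step 3 and the last bound allow us to choose $a$, and then $k$, such that
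\[
\limsup_{n\to\infty}\EE\big|\psi(\Sigma,\mathbf l)-\psi_k\big|\le\epsilon .
\]
Given $W_a$, the law of $Q_k$ is within $o_P(1)$ in total variation of the law with independent Poisson$((b-a)y_iy_j)$ multiplicities and marking probabilities $1-e^{-hy_i}$. Therefore $\EE[\psi_k\,|\,W_a]=\chi(y_1,\dots,y_k)+o_P(1)$ for a bounded continuous function $\chi$. For $-L<a$, the Markov property at time $a$ gives
\[
\limsup_{n\to\infty}\EE\Big|\EE[\psi(\Sigma,\mathbf l)\,|\,W_{-L}]-\EE[\chi(y_1,\dots,y_k)\,|\,W_{-L}]\Big|\le\epsilon .
\]
By Step 1, the variance of the second conditional expectation vanishes as $n\to\infty$ and then $L\to\infty$. All these variables are bounded by $\sup|f|$, and $\epsilon$ is arbitrary. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first dispose of the small components of $G$. Recall that $V_\lambda$ is the disjoint union of $\cV^{u_n(\lambda)}$ and these components. So $\by(V_\lambda)$ dominates $\by(\cV^{u_n(\lambda)})$ in every coordinate, and on a typical graph, for all $\lambda$,
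\[
\|\by(V_\lambda)-\by(\cV^{u_n(\lambda)})\|_2^2\le\|\by(V_\lambda)\|_2^2-\|\by(\cV^{u_n(\lambda)})\|_2^2\le Cn^{-1/3}\log n .
\]
By (F3), for fixed $\lambda$ and $J$, the $J$ largest components of the two graphs a.a.s.\ coincide. It is therefore enough to prove Theorem~\ref{thm1} for $V_\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm1}(1)]
We may assume that $\lambda_1>\dots>\lambda_r$. We may also assume that $f$ is Lipschitz, because weak convergence is determined by countably many bounded Lipschitz functions. Write $f(V)$ and $\hat f(V)$ for the values of $f$ at $(\bM(V_{\lambda_i}))_i$ and at $(\hM(V_{\lambda_i}))_i$, and similarly for $W$. Let $f_\infty=\EE[f(\cM_{\lambda_1},\dots,\cM_{\lambda_r})]$.

Fix $\epsilon>0$. By Lemma~\ref{lem:marks}, choose $h$ such that
\[
\limsup_{n\to\infty}\bE_n|f(V)-\hat f(V)|\le\epsilon,\qquad\limsup_{n\to\infty}\big|\EE[\hat f(W)]-f_\infty\big|\le\epsilon ,
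\]
where $W$ is the Erd\H{o}s-R\'enyi process on $N\sim\nu$ vertices. By Proposition~\ref{prop:forget}, choose $L>\lambda_1+1$ such that
\[
\limsup_{n\to\infty}\Var\big(\EE[\hat f(W)\,|\,W_{L-1}]\big)\le\epsilon^2 .
\]
By the Markov property, conditioning on a later state of $W$ can only decrease this variance.

Now construct $W$ from $V_L$ as for Proposition~\ref{prop:perc}, and let $\cG_0=\sigma(G,X_0,\dots,X_{t_L})$. Given $\cG$, the variables $\hat f(V)$ and $\hat f(W)$ are the same function of the respective arrays in that proposition. After averaging over the marks, we get
\[
\bE_n\Big|\bE_n[\hat f(V)\,|\,\cG_0]-\bE_n[\hat f(W)\,|\,\cG_0]\Big|\to0 .
\]
The second conditional expectation is a function of $V_L$ alone. Under $\bP'_n$, given $\cF_{t_L}$, the graph $V_L$ is a.a.s.\ the state of the Erd\H{o}s-R\'enyi process $W$ at a time $L+o(1)$, by \eqref{eq:retain}. By the choice of $h$ and $L$, this function is within $2\epsilon+o(1)$ of $f_\infty$ in $L^1(\bP'_n)$, and hence in $L^1(\bP_n)$. Altogether,
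\[
\limsup_{n\to\infty}\bE_n\Big|\bE_n[f(V)\,|\,\cG_0]-f_\infty\Big|\le3\epsilon .
\]
By Jensen's inequality the same bound holds for $\bE_n[f(V)\,|\,G]=E^{\cC_1}[f(V)]$. As $\epsilon$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(2)]
It suffices to show that $(\by(V_\lambda))_\lambda$ is tight in $D(\RR,\ell^2)$ under $\bP_n$. Indeed, its conditional laws given $G$ then form a tight sequence of random measures. Total mass is GHP-continuous, so by part (1) every limit point almost surely has the finite-dimensional distributions of $\bZ$ on a countable dense set of times. It is thus the law of $\bZ$.

Fix an interval $[a,b]$. For $\lambda\le b$, each component of $V_\lambda$ lies in a component of $V_b$. Hence for all $\delta\in(0,\infty]$,
\[
\sum_jy_j(V_\lambda)\big(y_j(V_\lambda)\wedge\delta\big)\le\sum_jy_j(V_b)\big(y_j(V_b)\wedge\delta\big).
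\]
Since $\by(V_b)$ is tight in $\ell^2$, this bounds the norms and the tails of all $\by(V_\lambda)$, $\lambda\le b$. So with probability arbitrarily close to one they all lie in a fixed compact subset of $\ell^2$. On such a set the $\ell^2$ and $\ell^\infty$ distances are uniformly equivalent. It remains to control the Skorokhod modulus in the $\ell^\infty$ distance.

Let $\hat\by_\lambda$ list, in decreasing order and divided by $h$, the numbers of marks in those components of $V_\lambda$ that have at least two marks. If $n(\cC)$ is the number of marks in $\cC$, then
\begin{equation}\label{eq:uniform}
\sup_{\lambda\le b}\|\by(V_\lambda)-\hat\by_\lambda\|_\infty\le\frac1h+\sup_{\cC}\Big|\frac{n(\cC)}h-\frac{|\cC|}{\nu^{2/3}}\Big| ,
\end{equation}
where $\cC$ ranges over the components of all $V_\lambda$ with $\lambda\le b$.

For the sets $\cC$ outside the $k$ largest components of $V_b$, both terms in the difference are uniformly small when $k$ is large, by \eqref{eq:tailmarks} and (F3). The remaining sets form a family that is independent of the marks. Any two of them are nested or disjoint, so the family has Vapnik-Chervonenkis dimension at most two. By symmetrization and the standard maximal inequality for such families, the conditional mean of the supremum over them is at most $C(h^{-1}\sum_{j\le k}y_j(V_b))^{1/2}$. Thus \eqref{eq:uniform} tends to zero in probability as $n\to\infty$ and then $h\to\infty$.

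Finally we show that, for fixed $h$, the jumps of $\hat\by$ are separated. Fix $L>b+1$. Partition the marks on the skeleton of $V_L$ by putting two of them in the same class if they are joined by a link contained in $V_\lambda$. The number $B_\lambda$ of classes is monotone in $\lambda$, and it changes whenever $\hat\by_\lambda$ does. Cover $[a,b]$ by a grid of mesh $\delta<1/2$. Let $E_\delta$ be the event that $B$ changes by at least two over the union of two adjacent grid intervals.

With $W$ in place of $V$, the loss of one segment creates at most one new class. So in that case $E_\delta$ requires two segments of the skeleton to be lost within time $2\delta$ of each other. By Lemma~\ref{lem:frames}(1) and \eqref{eq:retain}, the probability of this vanishes as $n\to\infty$ and then $\delta\to0$. Proposition~\ref{prop:perc}, applied to the grid, gives the same conclusion for $V$.

Outside $E_\delta$, the step function $\hat\by$ jumps at most once in each subinterval of $[a,b]$ of length less than $\delta$. Together with \eqref{eq:uniform}, this gives the required bound on the modulus.
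\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $F=G[A_{u\theta n}]$ and $N=|A_{u\theta n}|$. By Lemma~\ref{lem:markov} we may treat $F$, given $N$, as a graph with law $\PP_{N,c_N/N}$, where $c_N=Np$. By Proposition~\ref{prop:size},
\[
N=\nu m(u)+O_P(n^{1/2}\log^{20}n),\qquad c_N=m(u)+O_P(n^{-1/2}\log^{20}n).
\]

For fixed $u\ne u_\star$, fact (F1) gives \eqref{eq:small} and \eqref{eq:giant} with $F$ in place of $\cV^u$. Here we use that $\log N=\log n+O_P(1)$, that $\beta$ is smooth on $(1,\infty)$, and that $\zeta=m(u)\beta(m(u))/\rho$. For $u=u_\star\pm\epsilon_n$ we have $N=(1+o_P(1))\nu$ and $c_N=1\mp(1+o_P(1))\kappa\epsilon_n$. So (F2) gives the statements of part (2) for $F$.

To pass from $F$ to $\cV^u$, it suffices to check that a.a.s.\ $|\cC_j(F)|>|\cC_2(G)|$, since then the $j$ largest components of $F$ belong to $\cV^u$. By (F1), $|\cC_2(G)|=(1+o_P(1))\log n/I(\rho)$. In part (2) the inequality holds because $\epsilon_n^{-2}\log(\epsilon_n^3n)/\log n\to\infty$. In part (1), the equation $e^{-\rho\xi}=1-\xi$ gives $I(\rho(1-\xi))=I(\rho)$. The function $I$ is strictly convex and $\rho(1-\xi)<m(u)<\rho$. Hence $I(m(u))<I(\rho)$, and the inequality follows.
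\end{proof}

\begin{thebibliography}{DGRST23}

\bibitem[AB92]{AB92}
D.~Aldous and M.~Brown, \emph{Inequalities for rare events in time-reversible Markov chains. I}, Stochastic inequalities, IMS Lecture Notes Monogr. Ser. \textbf{22} (1992), 1--16.

\bibitem[ABG12]{ABG12}
L.~Addario-Berry, N.~Broutin, and C.~Goldschmidt, \emph{The continuum limit of critical random graphs}, Probab. Theory Related Fields \textbf{152} (2012), 367--406.

\bibitem[ABGM17]{ABGM17}
L.~Addario-Berry, N.~Broutin, C.~Goldschmidt, and G.~Miermont, \emph{The scaling limit of the minimum spanning tree of the complete graph}, Ann. Probab. \textbf{45} (2017), 3075--3144.

\bibitem[AF]{AF}
D.~Aldous and J.~Fill, \emph{Reversible Markov chains and random walks on graphs}, unfinished monograph, 2002.

\bibitem[Ald97]{Ald97}
D.~Aldous, \emph{Brownian excursions, critical random graphs and the multiplicative coalescent}, Ann. Probab. \textbf{25} (1997), 812--854.

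\bibitem[BBSW14]{BBSW14}
S.~Bhamidi, N.~Broutin, S.~Sen, and X.~Wang, \emph{Scaling limits of random graph models at criticality: Universality and the basin of attraction of the Erd\H{o}s-R\'enyi random graph}, arXiv:1411.3417.

\bibitem[BhS20]{BhS20}
S.~Bhamidi and S.~Sen, \emph{Geometry of the vacant set left by random walk on random graphs, Wright's constants, and critical random graphs with prescribed degrees}, Random Structures Algorithms \textbf{56} (2020); arXiv:1608.07153.

\bibitem[BKW14]{BKW14}
I.~Benjamini, G.~Kozma, and N.~Wormald, \emph{The mixing time of the giant component of a random graph}, Random Structures Algorithms \textbf{45} (2014), 383--407.

\bibitem[Bol01]{Bol01}
B.~Bollob\'as, \emph{Random graphs}, second ed., Cambridge University Press, 2001.

\bibitem[BR12]{BR12}
B.~Bollob\'as and O.~Riordan, \emph{Asymptotic normality of the size of the giant component via a random walk}, J. Combin. Theory Ser. B \textbf{102} (2012), 53--61.

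\bibitem[BS08]{BS08}
I.~Benjamini and A.-S. Sznitman, \emph{Giant component and vacant set for random walk on a discrete torus}, J. Eur. Math. Soc. \textbf{10} (2008), 133--172.

\bibitem[CF13]{CF13}
C.~Cooper and A.~Frieze, \emph{Component structure of the vacant set induced by a random walk on a random graph}, Random Structures Algorithms \textbf{42} (2013); arXiv:1005.1564.

\bibitem[\v{C}H22]{CH22}
J.~\v{C}ern\'y and T.~Hayder, \emph{Critical window for the vacant set left by random walk on the configuration model}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{19} (2022).

\bibitem[\v{C}T13]{CT13}
J.~\v{C}ern\'y and A.~Teixeira, \emph{Critical window for the vacant set left by random walk on random regular graphs}, Random Structures Algorithms \textbf{43} (2013), 313--337.

\bibitem[\v{C}TW11]{CTW11}
J.~\v{C}ern\'y, A.~Teixeira, and D.~Windisch, \emph{Giant vacant component left by a random walk in a random $d$-regular graph}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{47} (2011), 929--968.

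\bibitem[Der24]{Der24}
S.~Dereich, \emph{Traces left by random walks on large random graphs: local limits}, arXiv:2403.14787.

\bibitem[DGRST23]{DGRST23}
H.~Duminil-Copin, S.~Goswami, P.-F. Rodriguez, F.~Severo, and A.~Teixeira, \emph{Phase transition for the vacant set of random walk and random interlacements}, arXiv:2308.07919.

\bibitem[Fri21]{Fri21}
N.~Frilet, \emph{Metric coalescence of homogeneous and inhomogeneous random graphs}, Ph.D. thesis, Universit\'e Grenoble Alpes, 2021.

\bibitem[LP22]{LP22}
E.~Lubetzky and Y.~Peled, \emph{Noise sensitivity of critical random graphs}, Israel J. Math. \textbf{252} (2022); arXiv:2009.01707.

\bibitem[{\L}uc90]{Luc90}
T.~{\L}uczak, \emph{Component behavior near the critical point of the random graph process}, Random Structures Algorithms \textbf{1} (1990), 287--310.

\bibitem[LyP16]{LyP16}
R.~Lyons and Y.~Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.

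\bibitem[NP07]{NP07}
A.~Nachmias and Y.~Peres, \emph{Component sizes of the random graph outside the scaling window}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{3} (2007), 133--142.

\bibitem[Ros21]{Ros21}
R.~Rossignol, \emph{Scaling limit of dynamical percolation on critical Erd\H{o}s-R\'enyi random graphs}, Ann. Probab. \textbf{49} (2021); arXiv:1710.09101.

\bibitem[Szn10]{Sz10}
A.-S. Sznitman, \emph{Vacant set of random interlacements and percolation}, Ann. of Math. (2) \textbf{171} (2010), 2039--2087.

\bibitem[Tas10]{Tas10}
M.~Tassy, \emph{Random interlacements on Galton-Watson trees}, Electron. Commun. Probab. \textbf{15} (2010), 562--571.

\bibitem[TW11]{TW11}
A.~Teixeira and D.~Windisch, \emph{On the fragmentation of a torus by random walk}, Comm. Pure Appl. Math. \textbf{64} (2011), 1599--1646.

\bibitem[Was15]{Was15}
T.~Wassmer, \emph{Phase transition for the vacant set left by random walk on the giant component of a random graph}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015); arXiv:1308.2548.

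\end{thebibliography}

\end{document}
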